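\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HK}{\mathcal{HK}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
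\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Cubes in the Ellis group, sums with gaps and nil-Bohr sets in commutative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use cubes in the Ellis group of the universal minimal system to find infinite configurations in sets of visit times. For a minimal action of any commutative semigroup, we prove that $(x,y)\in\RP^{[d]}$ exactly when the times at which $x$ visits each neighborhood of $y$ form an $\SG_d$-set inside every thick set. This answers a question of Blahodatna, Detmold, Glasscock and Le, who settled the case $d=1$. More generally, we obtain every configuration cut out by a locally finite integer polynomial of degree $d+1$. We determine all finite configurations that are forced in this way, and show that no further sum can be added to $\SG_d$. As an application, the theorem of Host and Kra on $\SG_d^*$-sets of integers holds in every commutative semigroup.
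\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a commutative semigroup acting by continuous maps on a compact Hausdorff space $X$. We call $(X,S)$ a topological dynamical system, and we write $R(x,V)=\{s\in S: sx\in V\}$ for the set of times at which $x\in X$ visits $V\subseteq X$. In a minimal system, the classical relations between two points $x$ and $y$ can be read from the sets $R(x,V)$, where $V$ is a neighborhood of $y$. Proximality corresponds to IP-sets \cite{Fu}, and regional proximality corresponds to difference sets \cite{Ve}.

The regionally proximal relation is the first member of a sequence of relations $\RP^{[d]}$, introduced by Host, Kra and Maass \cite{HKM}. By their work and that of Shao and Ye \cite{SY}, the quotient of a minimal metric $\Z$-system by $\RP^{[d]}$ is its largest factor that is an inverse limit of $d$-step nilsystems.

The corresponding generalization of difference sets is due to Host and Kra \cite{HK11}. Let $\cS_d$ be the family of nonempty finite subsets of $\N$ whose consecutive elements differ by at most $d$. A set of integers is an \emph{$\SG_d$-set} if, for some sequence $(p_i)$, it contains all the sums $\sum_{i\in\alpha}p_i$ with $\alpha\in\cS_d$. It is an \emph{$\SG_d^*$-set} if it meets every $\SG_d$-set. Extending results of Bergelson, Furstenberg and Weiss \cite{BFW}, Host and Kra proved that $\SG_d^*$-sets are strongly piecewise Nil$_d$-Bohr$_0$. Huang, Shao and Ye \cite[Theorem 7.3.2]{HSY} then characterized $\RP^{[d]}$ in minimal $\Z$-systems by means of $\SG_d$-sets. In the other direction, Cao and Zhao \cite{CZ}, improving on Konieczny \cite{Ko}, recently showed that Nil$_d$-Bohr$_0$ sets are $\SG_d^*$.

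All of these results concern the integers, and the proof of Host and Kra rests on the ergodic structure theorem for $\Z$-actions. Blahodatna, Detmold, Glasscock and Le \cite{BDGL} developed a topological approach that works in commutative semigroups, and carried it out for $d=1$. They identified the following question as the missing step for larger $d$, and as a test of whether $\SG_d$ is the right combinatorial structure.

\begin{question*}[{\cite[Question 6.1]{BDGL}}]
Let $S$ be a commutative semigroup, $(X,S)$ a minimal system, $(x,y)\in\RP^{[d]}(X)$ and $V$ a neighborhood of $y$. Must $R(x,V)\cap H$ be an $\SG_d$-set for every thick set $H\subseteq S$?
\end{question*}

In this paper we answer this question positively. Our starting point is an idea of \'Alvarez and Donoso \cite{AD}. They describe the cubes of the universal minimal system by the Host--Kra groups of its Ellis group $G$. From this they deduce, for $\Z$-actions, that $\RP^{[d]}$ is induced by idempotents and by one normal subgroup of $G$, built from commutators and from the distal case. (See \cite{Al} for further developments for group actions.) This description suits our problem, because an element of $G$ is an ultrafilter: it has powers, and it can be chosen to contain a prescribed thick set.

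We read the relevant subgroups $N_k\subseteq G$ directly from the cubes. The cubes then form exactly the Host--Kra group of the filtration $(N_k)$, and neither invertibility nor a structure theorem is needed. For $g\in N_{d+1}$ and an integer polynomial $P$ of degree $d+1$ without constant term, the map $\alpha\mapsto g^{P(\alpha)}$ is a cube. The main new step is to turn these cubes into a single infinite sequence in $S$.

To state the result, we regard a finite set $\alpha\subseteq\N$ as a sequence $(\epsilon_i)$ of zeros and ones. A multilinear polynomial $P$ in the $\epsilon_i$ with integer coefficients is \emph{$d$-admissible} if it has degree at most $d+1$, has no constant term, and each variable occurs in only finitely many of its monomials. We write $S$ multiplicatively.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $S$ be a commutative semigroup, $(X,S)$ a minimal system, $d\geq1$ and $(x,y)\in\RP^{[d]}(X)$. Let $V$ be a neighborhood of $y$ and let $H\subseteq S$ be thick. Then $R(x,V)\cap H$ is an $\SG_d$-set. More generally, for every $d$-admissible polynomial $P$ there is a sequence $(p_i)$ in $S$ such that
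\[
\prod_{i\in\alpha}p_i\in R(x,V)\cap H\qquad\text{whenever }P(\alpha)=1.
\]
\end{theorem*}

The first assertion was known for $d=1$ \cite[Theorem 5.5]{BDGL} and for $S=H=\Z$ \cite{HSY}. To our knowledge, the second is new even when $S=\Z$ and $d=1$.

\subsection{Applications}

\subsubsection*{Nil-Bohr sets in commutative semigroups}
In Section \ref{sec:nilbohr} we extend the theorems of Host--Kra and Cao--Zhao to every commutative semigroup, for instance to $(\N,\times)$ and to $\bigoplus_{\N}\mathbb F_p$. In this generality, Nil$_d$-Bohr$_0$ sets are defined through systems with trivial $\RP^{[d]}$.

\begin{theorem*}[Proposition \ref{prop:converse} and Corollary \ref{cor:HK}]
In a commutative semigroup, every Nil$_d$-Bohr$_0$ set is $\SG_d^*$. Conversely, if $A$ is $\SG_d^*$, then every thick set contains a thick set $H'$ such that $C\cap H'\subseteq A$ for some Nil$_d$-Bohr$_0$ set $C$.
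\end{theorem*}

Host and Kra also asked for a different description of $\SG_d$-sets \cite[Section 2]{HK11}. Theorem \ref{thm:local} provides one along thick sets, where being an $\SG_d$-set becomes equivalent to meeting every Nil$_d$-Bohr$_0$ set.

\subsubsection*{Patterns forced by $\RP^{[d]}$}
A family $\cA$ of nonempty finite subsets of $\N$ is \emph{$d$-forced} if, for all $S,X,x,y,V$ as in the first theorem, $R(x,V)$ contains the products $\prod_{i\in\alpha}p_i$, $\alpha\in\cA$, of some sequence. In Section \ref{sec:patterns} we show that the first theorem is sharp.

\begin{theorem*}[Theorem \ref{thm:finite} and Corollary \ref{cor:maximal}]
A finite family is $d$-forced if and only if some $d$-admissible polynomial equals $1$ on it. The family $\cS_d$ is maximal among all $d$-forced families.
\end{theorem*}

We also show that the finiteness condition in the definition of an admissible polynomial cannot be omitted (Proposition \ref{prop:example}).

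\section{Background}

\subsection{Topological dynamical systems}
Throughout, $S$ is a commutative semigroup, and $S^1$ is obtained by adjoining to $S$ a new identity $1$, which acts trivially on every system. A system $(X,S)$ is \emph{minimal} if every orbit $Sx$ is dense. A set $H\subseteq S$ is \emph{thick} if for each finite $F\subseteq S$ there is $s\in S$ with $Fs\subseteq H$.

We write $[n]=\{1,\dots,n\}$. Given elements $s_i\in S^1$ and a finite set $\alpha$ of indices, we put $s_\alpha=\prod_{i\in\alpha}s_i$, with $s_\emptyset=1$.

\subsection{Regionally proximal relation of order $d$}
We use the definition of \cite{HKM}, which makes sense for semigroups (see \cite[Section 7]{BDGL2}). A pair $(x,y)$ belongs to $\RP^{[d]}(X)$ if, for all neighborhoods $U$ of $x$, $V$ of $y$ and $W$ of the diagonal, there are $x'\in U$, $y'\in V$ and $s_1,\dots,s_d\in S$ such that
\[
(s_\alpha x',s_\alpha y')\in W\qquad\text{for all }\emptyset\neq\alpha\subseteq[d].
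\]
This relation is closed. Taking $x'=x$ and $y'=s_{d+1}x$ gives the following criterion.

\begin{lemma}\label{lem:easy}
Suppose that for each neighborhood $V$ of $y$ there are $s_1,\dots,s_{d+1}\in S$ with $s_\alpha x\in V$ for all nonempty $\alpha\subseteq[d+1]$. Then $(x,y)\in\RP^{[d]}(X)$.
\end{lemma}

A minimal system $Z$ has \emph{order $d$} if $\RP^{[d]}(Z)$ is the diagonal. A \emph{Nil$_d$-Bohr$_0$ set} is a subset of $S$ that contains $R(z,U)$ for some system $Z$ of order $d$, some $z\in Z$ and some neighborhood $U$ of $z$. For $S=\Z$, the structure theorem of \cite{HKM} shows that this agrees with the definition by nilsystems in \cite{HK11}.

\subsection{The universal minimal system}\label{sec:universal}
The facts recalled here can be found in \cite{HS,EEN}. The Stone--\v Cech compactification $\beta S^1=\beta S\cup\{1\}$ is a compact semigroup. The map $q\mapsto sqr$ is continuous for $s\in S^1$ and $r\in\beta S^1$, and the elements of $S^1$ are central. We regard the points of $\beta S$ as ultrafilters, so that $B\in q$ means that $q$ lies in the clopen set $\overline B$. This semigroup acts on each system by $qx=\lim_{s\to q}sx$. In particular, $R(x,V)\in q$ for every neighborhood $V$ of $qx$.

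By the Ellis--Numakura lemma, a nonempty compact semigroup with continuous right translations contains an idempotent. Let $M$ be a minimal left ideal of $\beta S$, and let $J(M)$ be its set of idempotents. We use the following properties.
\begin{enumerate}[label=(U\arabic*)]
\item $M$ is closed, and $(M,S)$ is the universal minimal system.
\item We have $qv=q$ for $q\in M$ and $v\in J(M)$. The sets $vM$, $v\in J(M)$, are groups, and they partition $M$.
\item If $X$ is minimal and $y\in X$, then $vy=y$ for some $v\in J(M)$.
\item A set $H\subseteq S$ is thick if and only if $\overline H$ contains a minimal left ideal.
\end{enumerate}
Given $u\in J(M)$, the \emph{Ellis group} is $G=uM=u(\beta S^1)u$. Its identity is $u$, so $g^0=u$ for $g\in G$.

\subsection{Patterns and polynomials}
A \emph{pattern} is a family $\cA$ of nonempty finite subsets of $\N$. A set $B\subseteq S$ \emph{contains the pattern} $\cA$ if there is a sequence $(p_i)$ in $S$ with $p_\alpha\in B$ for all $\alpha\in\cA$. The $\SG_d$-sets in $S$ are the sets that contain the pattern $\cS_d$, and the $\SG_d^*$-sets are those that meet every $\SG_d$-set.

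For finite sets $\gamma$ and $\alpha$, let $\chi_\gamma(\alpha)$ be $1$ if $\gamma\subseteq\alpha$ and $0$ otherwise. Put $\epsilon_i=\chi_{\{i\}}$, so that $\chi_\gamma=\prod_{i\in\gamma}\epsilon_i$. A \emph{polynomial of degree at most $k$} is a function
\[
P=\sum_{|\gamma|\leq k}c_\gamma\chi_\gamma,\qquad c_\gamma\in\Z.
\]
By M\"obius inversion, $c_\gamma$ is an integer combination of the values of $P$ on the subsets of $\gamma$. Thus $P$ is $d$-admissible if its degree is at most $d+1$, $c_\emptyset=0$, and each $i\in\N$ lies in finitely many $\gamma$ with $c_\gamma\neq0$.

Our main example is the $d$-admissible polynomial
\[
\rho_d=\sum_{i\geq1}\epsilon_i(1-\epsilon_{i-1})\cdots(1-\epsilon_{i-d}),\qquad\text{where }\epsilon_j=0\text{ for }j\leq0.
\]
The number $\rho_d(\alpha)$ counts the $i\in\alpha$ such that $\alpha$ contains none of $i-d,\dots,i-1$. Hence
\begin{equation}\label{eq:rho}
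\cS_d=\{\rho_d=1\}.
\end{equation}

\section{Algebraic description of cubes for semigroup actions}\label{sec:cubes}

This section adapts the approach of \cite{AD} to commutative semigroups. We fix a minimal left ideal $M$ and an idempotent $u\in J(M)$, and put $G=uM$. Both choices are arbitrary, and we will make use of this freedom later.

Let $I\subseteq\N$ be finite. The \emph{cube} of $(s_i)_{i\in I}\in(S^1)^I$ is the map $\alpha\mapsto s_\alpha$, defined on the subsets of $I$. Let $\cE^I$ be the closure of the set of cubes, in the space of $\beta S^1$-valued maps with the product topology. Since $S$ is commutative, the cubes form a semigroup under pointwise multiplication. Left multiplication by a cube is continuous, and so is every right multiplication. Therefore $\cE^I$ is a compact semigroup. We define
\[
\cG^I=\{\alpha\mapsto u\,\bq(\alpha)\,u:\ \bq\in\cE^I\}.
\]
For a map $\bg$ on the subsets of $I$, we denote by $\widehat\bg$ the map obtained by changing its value at $\emptyset$ to $1$.

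The idempotent argument in the next lemma goes back to Glasner \cite{Gl}; see also \cite{GGY,AD}.

\begin{lemma}\label{lem:group}
Let $I,I'\subseteq\N$ be finite.
\begin{enumerate}[label=(\arabic*)]
\item For $v\in J(M)$, let $\mathbf v$ be the constant map with value $v$. Then $\widehat{\mathbf v}\in\cE^I$.
\item $\cG^I$ is a group of $G$-valued maps, and $\widehat\bg\in\cE^I$ for every $\bg\in\cG^I$.
\item Let $(\eta_i)_{i\in I}$ be pairwise disjoint, possibly empty, subsets of $I'$. If $\bg\in\cG^{I'}$, then the map $\alpha\mapsto\bg(\bigcup_{i\in\alpha}\eta_i)$ belongs to $\cG^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in I$, the map that equals $v$ when $i\in\alpha$ and $1$ otherwise is a limit of cubes. The product of these maps is $\widehat{\mathbf v}$, which proves (1).

If $\bg\in\cG^I$ comes from $\bq\in\cE^I$, then $\widehat\bg=\widehat{\mathbf u}\,\bq\,\widehat{\mathbf u}\in\cE^I$. It follows that $\cG^I$ is closed under products. The compact semigroup $\cE^I\widehat\bg$ contains an idempotent $\br\,\widehat\bg$, with $\br\in\cE^I$. For $\alpha\neq\emptyset$ we have $\br(\alpha)\bg(\alpha)\in J(M)$. By (U2),
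\[
(u\,\br(\alpha)\,u)\,\bg(\alpha)=u\,\br(\alpha)\bg(\alpha)=u.
\]
The same identity holds trivially at $\emptyset$, so $\bg^{-1}\in\cG^I$. This proves (2).

The operation in (3) is continuous and sends the cube of $(s_j)_{j\in I'}$ to the cube of $(s_{\eta_i})_{i\in I}$. Hence it maps $\cE^{I'}$ into $\cE^I$, and (3) follows.
\end{proof}

For $g\in G$ and a polynomial $P$, we write $g^P$ for the map $\alpha\mapsto g^{P(\alpha)}$.

\begin{definition}
For $k\geq1$, let $N_k=\{g\in G: g^{\chi_{[k]}}\in\cG^{[k]}\}$.
\end{definition}

\begin{lemma}\label{lem:Nk}
The sets $G=N_1\supseteq N_2\supseteq\cdots$ are normal subgroups of $G$. If $g\in N_k$ and $P$ is a polynomial of degree at most $k$ on the subsets of $I$ with $P(\emptyset)=0$, then $g^P\in\cG^I$.
\end{lemma}

\begin{proof}
Each $N_k$ is a subgroup because $g\mapsto g^{\chi_{[k]}}$ is a homomorphism. We have $N_1=G$ because $\cE^{[1]}=\{1\}\times\beta S^1$.

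Let $g\in N_k$ and $\gamma\subseteq I$ with $1\leq|\gamma|\leq k$. Partition $[k]$ into nonempty sets $\eta_i$, $i\in\gamma$, and put $\eta_i=\emptyset$ for $i\notin\gamma$. Lemma \ref{lem:group}(3) gives $g^{\chi_\gamma}\in\cG^I$. Taking $I=\gamma=[j]$ shows that $N_k\subseteq N_j$ for $j\leq k$. Since $g^{P+Q}=g^Pg^Q$, we also obtain the last assertion.

Finally, for $h\in G$, the conjugate of $g^{\chi_{[k]}}$ by $h^{\epsilon_1}\in\cG^{[k]}$ is $(hgh^{-1})^{\chi_{[k]}}$. Thus $N_k$ is normal.
\end{proof}

Let $\HK^I$ be the group generated by the maps $g^P$ on the subsets of $I$, where $k\geq1$, $g\in N_k$ and $P$ has degree at most $k$. Constant terms are now allowed. This is the Host--Kra group of the filtration $(N_k)$. Replacing a variable $\epsilon_i$ by $0$, $1$ or $1-\epsilon_i$ does not increase degrees, so these substitutions preserve the Host--Kra groups.

The next theorem plays the role of the description of cubes in \cite[Section 3]{AD}, with no closure operation involved. The parametrization is the usual one (see \cite[Chapter 6]{HK18}).

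\begin{theorem}\label{thm:cubes}
List the subsets $\gamma_0=\emptyset,\gamma_1,\dots,\gamma_l$ of $I$ in order of nondecreasing cardinality. Every $\bg\in\HK^I$ can be written as
\begin{equation}\label{eq:taylor}
\bg=h_0^{\chi_{\gamma_0}}h_1^{\chi_{\gamma_1}}\cdots h_l^{\chi_{\gamma_l}},\qquad h_0\in G,\quad h_j\in N_{|\gamma_j|}\text{ for }j\geq1.
\end{equation}
Moreover, $\cG^I=\{\bg\in\HK^I:\bg(\emptyset)=u\}$.
\end{theorem}

\begin{proof}
Let $\bg\in\cG^I$ and suppose that $\bg$ equals $u$ at $\gamma_0,\dots,\gamma_{j-1}$. These sets include all proper subsets of $\gamma_j$. Restricting $\bg$ to the subsets of $\gamma_j$ by Lemma \ref{lem:group}(3), we see that $h_j=\bg(\gamma_j)$ lies in $N_{|\gamma_j|}$. By Lemma \ref{lem:Nk}, the map $h_j^{-\chi_{\gamma_j}}\bg$ belongs to $\cG^I$, and it equals $u$ at $\gamma_0,\dots,\gamma_j$. By induction, every element of $\cG^I$ has the form \eqref{eq:taylor} with $h_0=u$. In particular, $\cG^I\subseteq\HK^I$.

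Since the groups $N_k$ are normal, this form shows that the constant $G$-valued maps normalize $\cG^I$. Hence the products of a constant map with an element of $\cG^I$ form a subgroup of $\HK^I$. It contains every generator $g^P=g^{P(\emptyset)}g^{P-P(\emptyset)}$, so it equals $\HK^I$. Both assertions follow.
\end{proof}

We deduce a completion property for cubes.

\begin{corollary}\label{cor:closing}
Let $|I|=k\geq1$, $\eta\subseteq I$, and let $A$ be a subgroup of $G$. If $\bg\in\HK^I$ satisfies $\bg(\alpha)\in A$ for all $\alpha\neq\eta$, then $\bg(\eta)\in AN_k$.
\end{corollary}

\begin{proof}
Replacing $\epsilon_i$ by $1-\epsilon_i$ for each $i\notin\eta$, we may assume that $\eta=I=\gamma_l$. In \eqref{eq:taylor}, the value $\bg(\gamma_j)$ is a product of some of $h_0,\dots,h_{j-1}$, followed by $h_j$. By induction $h_j\in A$ for $j<l$. Therefore $\bg(I)\in Ah_l\subseteq AN_k$.
\end{proof}

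We can now describe $\RP^{[d]}$. The group $N_{d+1}$ replaces the product of the $(d+1)$-th topological commutator subgroup and the distal group used for $\Z$-actions in \cite[Section 5.1]{AD}.

\begin{theorem}\label{thm:RP}
Let $(X,S)$ be a minimal system and $d\geq1$. Then $(x,y)\in\RP^{[d]}(X)$ if and only if $uy=gx$ for some $g\in N_{d+1}$.
\end{theorem}

\begin{proof}
Let $(x,y)\in\RP^{[d]}(X)$. Put $x_0=ux$ and $A=\{g\in G:gx_0=x_0\}$. In the definition of $\RP^{[d]}$, once the open sets $U,V,W$ and the elements $s_1,\dots,s_d$ are fixed, the suitable pairs $(x',y')$ form an open set. By minimality, we may therefore take $x'=s_{d+2}x_0$ and $y'=s_{d+1}x'$ for some $s_{d+1},s_{d+2}\in S$. Let $\bq\in\cE^{[d+2]}$ be a cluster point of the cubes of $(s_1,\dots,s_{d+2})$ as $U,V,W$ shrink, and set
\[
\bg(\alpha)=u\,\bq(\alpha\cup\{d+2\})\,u,\qquad\alpha\subseteq[d+1].
\]
This map is obtained from an element of $\cG^{[d+2]}$ by setting $\epsilon_{d+2}=1$, so $\bg\in\HK^{[d+1]}$. By the choice of $\bq$,
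\[
\bg(\emptyset)x_0=x_0,\qquad \bg(\{d+1\})x_0=uy,\qquad \bg(\alpha)x_0=\bg(\alpha\cup\{d+1\})x_0\quad\text{for }\emptyset\neq\alpha\subseteq[d].
\]
The map $\bk(\alpha)=\bg(\alpha\setminus\{d+1\})^{-1}\bg(\alpha)$ also belongs to $\HK^{[d+1]}$, and $\bk(\alpha)\in A$ for all $\alpha\neq\{d+1\}$. By Corollary \ref{cor:closing} and the normality of $N_{d+1}$,
\[
\bg(\{d+1\})=\bg(\emptyset)\bk(\{d+1\})\in AN_{d+1}=N_{d+1}A.
\]
Hence $uy\in N_{d+1}x_0=N_{d+1}x$.

Conversely, let $uy=gx$ with $g\in N_{d+1}$, and choose $v\in J(M)$ with $vy=y$. Then $vgx=vuy=y$. Apply Lemma \ref{lem:Nk} to $P=1-\prod_{i=1}^{d+1}(1-\epsilon_i)$. By Lemma \ref{lem:group}, the map $\widehat{\mathbf v}\,\widehat{g^P}$ belongs to $\cE^{[d+1]}$, and it equals $vg\in\beta S$ at every nonempty set. Approximating it by cubes, we see that the hypothesis of Lemma \ref{lem:easy} holds.
\end{proof}

\section{Polynomial patterns along thick sets}

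In this section we pass from finite cubes in $G$ to infinite sequences in $S$. The argument is modeled on the Galvin--Glazer proof of Hindman's theorem (see \cite[Chapter 5]{HS}). The difference is that choosing one term also forces us to correct finitely many of the later terms, and the induction has to carry these corrections along.

\begin{theorem}\label{thm:realization}
Let $g\in N_{d+1}$ and $B\in g$. Then $B$ contains the pattern $\{P=1\}$ for every $d$-admissible polynomial $P$.
\end{theorem}

\begin{proof}
Write $P=\sum_\eta c_\eta\chi_\eta$. Put $\omega(\gamma)=g^{P(\gamma)}$ for nonempty finite $\gamma\subseteq\N$, and $\omega(\emptyset)=1$. We construct $p_1,p_2,\ldots\in S$ so that the following holds for each $n\geq0$.
\begin{itemize}
\item[$(*_n)$] There are $t_i\in S^1$ for $i>n$, all but finitely many equal to $1$, such that
\[
p_\alpha t_\gamma\,\omega(\gamma)\in\overline B
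\]
for all $\alpha\subseteq[n]$ and all finite $\gamma\subseteq\N\setminus[n]$ with $P(\alpha\cup\gamma)=1$.
\end{itemize}
Taking $\gamma=\emptyset$ then gives the theorem. Note that $(*_0)$ holds with every $t_i=1$, because $g\in\overline B$.

Assume $(*_n)$ and put $m=n+1$. Let $Q$ be the sum of the nonzero terms $c_\eta\chi_\eta$ with $\min\eta=m$. There are finitely many such terms, so their variables are indexed by a finite set $I\subseteq\N\setminus[n]$, which we take to contain $m$. For finite $\gamma\subseteq\N\setminus[n]$ we have
\[
P(\gamma)=Q(\gamma\cap I)+P(\gamma\setminus\{m\}).
\]
By Lemmas \ref{lem:Nk} and \ref{lem:group}, the map $\bq=\widehat{g^Q}$ belongs to $\cE^I$. We claim that
\begin{equation}\label{eq:step}
\bq(\gamma\cap I)\,\omega(\gamma\setminus\{m\})=\omega(\gamma).
\end{equation}
Indeed, if $\gamma\cap I=\emptyset$, then the first factor is $1$ and $m\notin\gamma$. If $\gamma=\{m\}$, then the second factor is $1$ and $Q(\gamma)=P(\gamma)$. In all other cases, the factors are $g^{Q(\gamma\cap I)}$ and $g^{P(\gamma\setminus\{m\})}$.

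Consider the following conditions on $\br\in\cE^I$, one for each pair $(\alpha,\gamma)$ as in $(*_n)$:
\begin{equation}\label{eq:open}
p_\alpha t_\gamma\;\br(\gamma\cap I)\;\omega(\gamma\setminus\{m\})\in\overline B.
\end{equation}
Each condition is open, because $p_\alpha t_\gamma\in S^1$. By \eqref{eq:step} and $(*_n)$, all of them hold for $\br=\bq$.

Only finitely many of these conditions are distinct. There are clearly finitely many possibilities for $p_\alpha t_\gamma$ and for $\gamma\cap I$. Moreover, since $P(\alpha\cup\gamma)=1$, we have
\[
|P(\gamma\setminus\{m\})-1|\leq\sum_{\eta\cap[m]\neq\emptyset}|c_\eta|<\infty.
\]
So there are also finitely many possibilities for $\omega(\gamma\setminus\{m\})$.

The further condition $\br(\{m\})\in\beta S$ is open and holds for $\bq$. Since cubes are dense in $\cE^I$, there is $(s_i)_{i\in I}\in(S^1)^I$, with $s_m\in S$, whose cube satisfies all the conditions \eqref{eq:open}. Put $s_i=1$ for $i\notin I$, and define
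\[
p_m=t_ms_m\in S,\qquad t_i'=t_is_i\quad\text{for }i>m.
\]
Let $\alpha'\subseteq[m]$ and $\gamma'\subseteq\N\setminus[m]$ satisfy $P(\alpha'\cup\gamma')=1$. Set $\alpha=\alpha'\setminus\{m\}$ and $\gamma=\gamma'\cup(\alpha'\cap\{m\})$. By commutativity and \eqref{eq:open},
\[
p_{\alpha'}t'_{\gamma'}\,\omega(\gamma')=p_\alpha t_\gamma\,s_{\gamma\cap I}\,\omega(\gamma\setminus\{m\})\in\overline B.
\]
This proves $(*_m)$.
\end{proof}

\begin{remark}
If $S$ is infinite and cancellative, the terms $p_i$ can be chosen distinct. In this case $M\cap S=\emptyset$, so $\bq$ also satisfies the open condition $t_m\br(\{m\})\notin\{p_1,\dots,p_n\}$.
\end{remark}

We are ready to answer the question of Blahodatna, Detmold, Glasscock and Le.

\begin{theorem}\label{thm:main}
Let $S$ be a commutative semigroup, $(X,S)$ a minimal system, $d\geq1$ and $x,y\in X$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
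\item $(x,y)\in\RP^{[d]}(X)$.
\item For every neighborhood $V$ of $y$, every thick set $H$ and every $d$-admissible polynomial $P$, the set $R(x,V)\cap H$ contains the pattern $\{P=1\}$.
\item For every neighborhood $V$ of $y$ and every thick set $H$, the set $R(x,V)\cap H$ is an $\SG_d$-set.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $V$ and $H$ be given. By (U4), choose a minimal left ideal $M\subseteq\overline H$. By (U3), choose $u\in J(M)$ with $uy=y$. Theorem \ref{thm:RP}, applied with these choices, gives $g\in N_{d+1}$ with $gx=y$. Then $R(x,V)\in g$, and $H\in g$ because $g\in M$. Hence (2) follows from Theorem \ref{thm:realization}.

By \eqref{eq:rho}, (2) implies (3). Every nonempty subset of $[d+1]$ belongs to $\cS_d$, so (3) implies (1) by Lemma \ref{lem:easy}.
\end{proof}

\begin{remark}
Let $K$ be a locally finite simplicial complex of dimension at most $d$ with vertex set $\N$. The Euler characteristic of the subcomplex induced on $\alpha$ is a $d$-admissible polynomial. Thus a single sequence satisfies $p_\alpha\in R(x,V)\cap H$ for all $\alpha$ that induce a contractible subcomplex. The pattern $\cS_d$ arises when the simplices are the sets of diameter at most $d$. For $d=1$, one obtains the products over all finite subtrees of any given locally finite tree. Difference sets are the case where the tree is a ray.
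\end{remark}

\section{Applications}

\subsection{Nil-Bohr sets in commutative semigroups}\label{sec:nilbohr}

In this subsection we show that, along thick sets, $\SG_d$-sets are exactly the sets that meet every Nil$_d$-Bohr$_0$ set. We begin with the direction that does not involve thick sets. For nilsystems and $S=\N$ it is the theorem of Cao and Zhao \cite{CZ}, whose proof also uses ultrafilters and the Ellis group. Here it follows from Corollary \ref{cor:closing}.

\begin{proposition}\label{prop:converse}
In a commutative semigroup, every Nil$_d$-Bohr$_0$ set is $\SG_d^*$.
\end{proposition}

\begin{proof}
Let $Z$ be a system of order $d$, and let $\phi\colon\beta S^1\to Z^Z$ be the action. By Theorem \ref{thm:RP}, $N_{d+1}$ acts trivially on $Z$. In particular $\phi(q)=\phi(uqu)$ for all $q$, so the compact set $E=\phi(\beta S^1)$ is the group $\phi(G)$. We write $e$ for its identity, and we identify elements of $S^1$ with their images. They generate an abelian group of homeomorphisms of $Z$, and left multiplication by any element of this group is continuous on $E$.

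Fix a sequence $(p_i)$ in $S$, and let $Y$ be the closure of $\{p_\alpha:\alpha\in\cS_d\}$ in $E$. It suffices to prove that $e\in Y$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$. For $r\in[d]$, put
\[
\sigma_{r,n}=\prod_{0\leq j<n}p_{jd+r},\qquad a_r=\lim_{n\to\mathcal U}\sigma_{r,n}^{-1},\qquad b_r=\lim_{n\to\mathcal U}\sigma_{r,n},
\]
where inverses and limits are taken in $E$. Let $c=b_1a_1$.

First we show that $c\in\phi(N_2)$. Choose $q_n\in\beta S^1$ with $\phi(q_n)=\sigma_{1,n}^{-1}$. The element $(1,\sigma_{1,n},q_n,\sigma_{1,n}q_n)$ of $\cE^{[2]}$ has image $(e,\sigma_{1,n},\sigma_{1,n}^{-1},e)$. By compactness, $(e,b_1,a_1,e)$ is the image of an element of $\cE^{[2]}$, and hence of an element of $\cG^{[2]}$. Now \eqref{eq:taylor} gives $e\in b_1a_1\phi(N_2)$, as required.

A \emph{path} is a sequence $A_0,\dots,A_l$ of subsets of $[d]$ in which $A_i$ is obtained from $A_{i-1}$ by adding or removing one element $r_i$. Its \emph{value} at the times $n_1<\dots<n_l$ is $\prod_i\sigma_{r_i,n_i}^{\pm1}$, with exponent $-1$ for an addition and $+1$ for a removal. Letting $n_l,\dots,n_1$ tend to $\mathcal U$, in this order, we obtain the \emph{word} of the path. This is the product, from left to right, of $a_{r_i}$ for each addition and $b_{r_i}$ for each removal.

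Suppose that $l\geq2$, that $A_0=A_l=\emptyset$, and that the other $A_i$ are nonempty. The value then telescopes to $p_\alpha$, where
\[
\alpha=\{jd+r:\ 0<i<l,\ n_i\leq j<n_{i+1},\ r\in A_i\}.
\]
Two consecutive nonempty sets of a path intersect, so $\alpha\in\cS_d$. Thus all values of such paths lie in $Y$.

A \emph{loop} is a path from $\{1\}$ to $\{1\}$ that never visits $\emptyset$. Let $\Lambda_n$ be the set of values of loops at times greater than $n$, and let $\Lambda=\bigcap_n\overline{\Lambda_n}$. This set contains the word of every loop.

If $\tau\in\Lambda_n$, concatenation gives $\tau\Lambda_{n'}\subseteq\Lambda_n$ for large $n'$, so $\tau\Lambda\subseteq\overline{\Lambda_n}$. By continuity of right multiplication, $\Lambda$ is a semigroup. For $\lambda\in\Lambda$, the compact semigroup $\Lambda\lambda$ contains an idempotent, which must be $e$. Hence $\Lambda$ is a group. Next, $\sigma_{1,n}^{-1}\tau\sigma_{1,n'}\in Y$ for $\tau\in\Lambda_n$ and large $n'$. Taking limits successively in $n'$, $\tau$ and $n$, we obtain $a_1\Lambda b_1\subseteq Y$. Since $a_1c^{-1}b_1=e$, it remains to show that $c\in\Lambda$.

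For $\gamma\subseteq[d]\setminus\{1\}$, let $a_\gamma$ and $b_\gamma$ be the products of the $a_r$ and of the $b_r$ over $r\in\gamma$, in increasing order. Then $a_\gamma b_\gamma$ is the word of a loop. If $\gamma\neq\emptyset$, so is $a_\gamma b_1a_1b_\gamma$. It follows that
\begin{equation}\label{eq:conj}
a_\gamma c\,a_\gamma^{-1}\in\Lambda\qquad\text{for }\emptyset\neq\gamma\subseteq[d]\setminus\{1\}.
\end{equation}
Choose preimages $g_r\in G$ of $a_r$ and $h\in N_2$ of $c$. Let $I=\{2,\dots,d+2\}$ and $\eta=\{d+1,d+2\}$, and put
\[
\bg=g_2^{\epsilon_2}\cdots g_d^{\epsilon_d},\qquad \bk=\bg\,h^{\chi_\eta}\,\bg^{-1}\in\HK^I.
\]
(For $d=1$, $\bg$ is the identity.) The group $A=\{g\in G:\phi(g)\in\Lambda\}$ contains $N_{d+1}$. If $\eta\not\subseteq\alpha$, then $\bk(\alpha)=u$. If $\eta\subsetneq\alpha$, then $\bk(\alpha)\in A$ by \eqref{eq:conj}. Since $|I|=d+1$, Corollary \ref{cor:closing} gives $h=\bk(\eta)\in A$. Hence $c\in\Lambda$.
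\end{proof}

Given a minimal left ideal $M$, we say that $H\subseteq S$ is \emph{$M$-thick} if $M\subseteq\overline H$. The $M$-thick sets form a filter. By (U4), a set is thick exactly when it is $M$-thick for some $M$.

\begin{theorem}\label{thm:local}
Let $M$ be a minimal left ideal of $\beta S$, $B\subseteq S$ and $d\geq1$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $B\cap H$ is an $\SG_d$-set for every $M$-thick set $H$.
\item $B\cap H$ meets every Nil$_d$-Bohr$_0$ set, for every $M$-thick set $H$.
\item $B\cap H$ contains the pattern $\{P=1\}$, for every $M$-thick set $H$ and every $d$-admissible $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:rho}, (3) implies (1). By Proposition \ref{prop:converse}, (1) implies (2). Assume (2), and fix $u\in J(M)$.

By Theorem \ref{thm:RP}, two points $x,y\in M$ are related by $\RP^{[d]}(M)$ exactly when $ux$ and $uy$ lie in the same $N_{d+1}$-orbit. So this closed relation is an equivalence relation, and it is invariant because $S$ is central in $\beta S$. Let $\pi\colon M\to Z$ be the quotient system. The group $N_{d+1}$, including its identity $u$, acts trivially on $Z$. Therefore $Z$ has order $d$, again by Theorem \ref{thm:RP}. Put $z=\pi(u)$.

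Consider the sets $B\cap H\cap R(z,U)$, where $H$ is $M$-thick and $U$ is a neighborhood of $z$. They are nonempty by (2), and they are closed under finite intersections. Let $q$ be an ultrafilter that contains all of them. Then $qz=z$, and $q\in M$ because $M$ is closed. Thus $\pi(q)=\pi(qu)=qz=\pi(u)$, that is, $(u,q)\in\RP^{[d]}(M)$.

Choose $v\in J(M)$ with $vq=q$, and apply Section \ref{sec:cubes} with $v$ in place of $u$. Theorem \ref{thm:RP} gives an element $g$ of the corresponding group $N_{d+1}\subseteq vM$ such that $q=vq=gu=g$. Since $B\cap H\in q$ for every $M$-thick $H$, Theorem \ref{thm:realization} gives (3).
\end{proof}

We obtain the theorem of Host and Kra \cite[Theorem 2.10]{HK11} in every commutative semigroup. That it should follow from Theorem \ref{thm:main} was anticipated in \cite[Section 6]{BDGL}.

\begin{corollary}\label{cor:HK}
Let $A\subseteq S$ be an $\SG_d^*$-set and let $H$ be thick. Then there are a thick set $H'\subseteq H$ and a Nil$_d$-Bohr$_0$ set $C$ such that $C\cap H'\subseteq A$. Moreover, $H'$ can be chosen $M$-thick for any given minimal left ideal $M\subseteq\overline H$.
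\end{corollary}

\begin{proof}
The set $B=S\setminus A$ fails condition (1) of Theorem \ref{thm:local}, so it fails condition (2). Hence $C\cap H_1\subseteq A$ for some $M$-thick set $H_1$ and some Nil$_d$-Bohr$_0$ set $C$. Take $H'=H\cap H_1$.
\end{proof}

\subsection{Patterns forced by $\RP^{[d]}$}\label{sec:patterns}

We now study how far Theorem \ref{thm:main} can be improved. For finite patterns, the polynomial condition is also necessary.

\begin{theorem}\label{thm:finite}
A finite pattern $\cA$ is $d$-forced if and only if some $d$-admissible polynomial equals $1$ on $\cA$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:main}. Suppose that $\cA$ is $d$-forced and consists of subsets of $[n]$. We need an integer solution $(c_\gamma)$ of the finite linear system
\begin{equation}\label{eq:system}
\sum_{\gamma\subseteq\alpha,\ 1\leq|\gamma|\leq d+1}c_\gamma=1,\qquad\alpha\in\cA.
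\end{equation}
By the Smith normal form, it is enough to solve \eqref{eq:system} modulo every $m\geq2$.

Let $T$ be the additive group of finitely supported maps $t\colon\N\times[d+1]\to\Z/m\Z$, and put
\[
f(t)=\sum_{j\in\N}t(j,1)\,t(j,2)\cdots t(j,d+1).
\]
Let $T$ act on $(\Z/m\Z)^T$ by $(s\varphi)(t)=\varphi(t+s)$, and let $X$ be the orbit closure of $f$.

Each element of $X$ is annihilated by any $d+2$ difference operators $\Delta_t\colon\varphi\mapsto t\varphi-\varphi$. Given distinct $\varphi,\psi\in X$, choose $k\geq0$ maximal such that some $\Delta_{t_1}\cdots\Delta_{t_k}(\varphi-\psi)$ is nonzero. This function is then constant. Hence no translate of $\varphi-\psi$ vanishes on the whole finite set $\{t_\alpha:\alpha\subseteq[k]\}$. So $X$ is distal, and since it has a dense orbit, it is minimal.

We claim that $f+1\in X$ and $(f,f+1)\in\RP^{[d]}(X)$. Let $F\subseteq T$ be finite. To each nonempty $\gamma\subseteq[d+1]$, assign a surjection $\kappa_\gamma\colon[d+1]\to\gamma$ and a row $j_\gamma\in\N$ on which all elements of $F$ vanish, with distinct rows for distinct $\gamma$. Define $s_1,\dots,s_{d+1}\in T$ by
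\[
s_{\kappa_\gamma(1)}(j_\gamma,1)=(-1)^{|\gamma|+1},\qquad s_{\kappa_\gamma(i)}(j_\gamma,i)=1\quad\text{for }2\leq i\leq d+1,
\]
with all other entries equal to zero. For $t\in F$ and nonempty $\alpha\subseteq[d+1]$, we have
\[
f(t+s_\alpha)=f(t)+\sum_{\emptyset\neq\gamma\subseteq\alpha}(-1)^{|\gamma|+1}=f(t)+1.
\]
The claim follows from Lemma \ref{lem:easy}.

The set $V=\{\varphi\in X:\varphi(0)=1\}$ is a neighborhood of $f+1$, and $R(f,V)=\{f=1\}$. So there are $p_1,\dots,p_n\in T$ with $f(p_\alpha)=1$ for all $\alpha\in\cA$. The function $f(\epsilon_1p_1+\dots+\epsilon_np_n)$ is a polynomial modulo $m$ of degree at most $d+1$ without constant term. After the reduction $\epsilon_i^2=\epsilon_i$, its coefficients solve \eqref{eq:system} modulo $m$.
\end{proof}

\begin{corollary}\label{cor:maximal}
If $\gamma\subseteq\N$ is a nonempty finite set that is not in $\cS_d$, then $\cS_d\cup\{\gamma\}$ is not $d$-forced.
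\end{corollary}

\begin{proof}
Suppose otherwise, and choose $n$ with $\gamma\subseteq[n]$. By Theorem \ref{thm:finite}, some $d$-admissible $P$ equals $1$ at $\gamma$ and at every $\alpha\in\cS_d$ contained in $[n]$. We show that $Q=P-\rho_d$ vanishes on all subsets of $[n]$. This contradicts $\rho_d(\gamma)\neq1$.

We prove by induction on $b-a$ that $Q$ vanishes on the subsets of each interval $I=\{a,\dots,b\}\subseteq[n]$. This is clear if $a=b$. If $a<b$, then by induction $Q$ vanishes on the subsets of $I$ that omit $a$ or $b$. So on the subsets of $I$ we have $Q=\epsilon_a\epsilon_bQ'$, where $Q'$ has degree at most $d-1$ in the variables $\epsilon_i$, $a<i<b$.

A set obtained from $I$ by deleting at most $d-1$ interior points belongs to $\cS_d$, so $Q'$ vanishes at such a set. Write $Q'$ in the variables $1-\epsilon_i$. By M\"obius inversion, all its coefficients are zero.
\end{proof}

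Finally, we show that a bound on the degree is not enough for infinite patterns. The polynomial $\sum_i\epsilon_i-\sum_{i<j}\epsilon_i\epsilon_j$ has degree two and equals $1$ on all sets with one or two elements, but each variable occurs in infinitely many of its monomials.

\begin{proposition}\label{prop:example}
The pattern $\{\alpha\subseteq\N:1\leq|\alpha|\leq2\}$ is not $d$-forced for any $d\geq1$. There is a counterexample with $S=\Z$.
\end{proposition}

\begin{proof}
Let $\theta\in\T$ be irrational. Consider the minimal distal $\Z$-system generated by
\[
(z_1,\dots,z_{d+1})\mapsto(z_1+\theta,\ z_2+z_1,\ \dots,\ z_{d+1}+z_d)
\]
on $\T^{d+1}$. At time $n$, the $k$-th coordinate of the orbit of $0$ is $\varphi_k(n)=\binom nk\theta$. It is well known that the maximal factor of order $d$ is given by the first $d$ coordinates (see \cite{HKM,HK18}). So $(0,w)\in\RP^{[d]}$ for $w=(0,\dots,0,1/3)$. Idempotents act trivially on a distal system, and Theorem \ref{thm:RP} gives $g\in N_{d+1}$ with $g0=w$.

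Let $I_j=[2^{-(j+1)/2},2^{-j/2}]$, so that $2I_j=I_{j-2}$. The eight closed subsets of $\T$
\[
\{0\}\cup\ \pm\!\!\bigcup_{j\geq6,\ j\equiv r\ (\mathrm{mod}\ 4)}\!\!I_j\qquad(r=0,1,2,3)
\]
cover $[-1/8,1/8]$, and none of them contains both $z$ and $2z$ for a nonzero $z$. For each $k\leq d$, choose one of them, $W_k$, with $\varphi_k^{-1}(W_k)\in g$. Put $W_{d+1}=[1/4,5/12]$, which is disjoint from its double. Then
\[
B=\{n\in\Z:\varphi_k(n)\in W_k\text{ for all }k\leq d+1\}\in g.
\]

By Theorem \ref{thm:RP}, $(u,g)\in\RP^{[d]}(M)$. The set $V=M\cap\overline B$ is a neighborhood of $g$. Since $u0=0$ and the sets $W_k$ are closed, we have $R(u,V)\subseteq B$.

Suppose that $p_i\in B$ and $p_i+p_j\in B$ for all $i<j$. Passing to a subsequence, we may assume that $\varphi_k(p_j)\to z_k\in W_k$ for each $k$. As $0\notin W_{d+1}$, there is a least $k$ with $z_k\neq0$. By Vandermonde's identity,
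\[
\varphi_k(p_i+p_j)=\varphi_k(p_i)+\varphi_k(p_j)+\sum_{0<l<k}\binom{p_i}{k-l}\varphi_l(p_j).
\]
Letting $j\to\infty$ and then $i\to\infty$, we obtain $2z_k\in W_k$. This contradicts the choice of $W_k$.
\end{proof}

For infinite patterns, Theorem \ref{thm:main} gives a sufficient condition and Theorem \ref{thm:finite} gives a necessary one. Proposition \ref{prop:example} shows that the two conditions differ, which leaves the following question.

\begin{question}
Which infinite patterns are $d$-forced?
\end{question}

\begin{thebibliography}{99}

\bibitem{Al} A. \'Alvarez, \emph{On higher order regionally proximal relations and topological characteristic factors for group actions}, arXiv:2605.02304 (2026).

\bibitem{AD} A. \'Alvarez and S. Donoso, \emph{Cube structures of the universal minimal system, nilsystems and applications}, arXiv preprint (2025).

\bibitem{BFW} V. Bergelson, H. Furstenberg and B. Weiss, \emph{Piecewise-Bohr sets of integers and combinatorial number theory}, in: Topics in Discrete Mathematics, Algorithms Combin. 26, Springer, 2006, 13--37.

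\bibitem{BDGL} A. Blahodatna, L. Detmold, D. Glasscock and A. N. Le, \emph{The local dynamical structure of $\Delta^*$ sets via a new Furstenberg family algebra}, arXiv:2610.10416 (2026).

\bibitem{BDGL2} A. Blahodatna, L. Detmold, D. Glasscock and A. N. Le, \emph{The regionally proximal relation for commutative semigroup actions}, arXiv:2610.10397 (2026).

\bibitem{CZ} Y. Cao and J. Zhao, \emph{Nil-Bohr sets and sums with bounded gaps}, arXiv:2608.26568 (2026).

\bibitem{EEN} D. B. Ellis, R. Ellis and M. Nerurkar, \emph{The topological dynamics of semigroup actions}, Trans. Amer. Math. Soc. 353 (2001), 1279--1320.

\bibitem{Fu} H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{Gl} E. Glasner, \emph{$RP^{[d]}$ is an equivalence relation: an enveloping semigroup proof}, arXiv preprint (2014).

\bibitem{GGY} E. Glasner, Y. Gutman and X. Ye, \emph{Higher order regionally proximal equivalence relations for general minimal group actions}, Adv. Math. 333 (2018), 1004--1041.

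\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., De Gruyter, 2012.

\bibitem{HK11} B. Host and B. Kra, \emph{Nil-Bohr sets of integers}, Ergodic Theory Dynam. Systems 31 (2011), 113--142.

\bibitem{HK18} B. Host and B. Kra, \emph{Nilpotent Structures in Ergodic Theory}, Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.

\bibitem{HKM} B. Host, B. Kra and A. Maass, \emph{Nilsequences and a structure theorem for topological dynamical systems}, Adv. Math. 224 (2010), 103--129.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, \emph{Nil Bohr-sets and almost automorphy of higher order}, Mem. Amer. Math. Soc. 241 (2016), no. 1143.

\bibitem{Ko} J. Konieczny, \emph{Combinatorial properties of Nil--Bohr sets}, arXiv:1507.07370 (2015).

\bibitem{SY} S. Shao and X. Ye, \emph{Regionally proximal relation of order $d$ is an equivalence one for minimal systems and a combinatorial consequence}, Adv. Math. 231 (2012), 1786--1817.

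\bibitem{Ve} W. A. Veech, \emph{The equicontinuous structure relation for minimal Abelian transformation groups}, Amer. J. Math. 90 (1968), 723--732.

\end{thebibliography}

\end{document}
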